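\documentclass[aps,prl,twocolumn,amsmath,amsfonts]{revtex4}
\usepackage{bm}
\newcommand{\B}[1]{{\bm{#1}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\text{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vep}{\varepsilon_{\text{p}}}
\newcommand{\reff}{\rho_{\text{eff}}}
\newcommand{\CL}{C_{\text{L}}}
\begin{document}
\title{One-fluid budget of turbulent suspensions without closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a \textit{one-fluid} energy budget of a turbulent dilute
suspension from the Navier-Stokes equation two-way coupled to Stokes
particles. The particles may cluster and may have any distribution of
response times. Instead of a closure we assume only upper bounds on
the fluctuations, and we bound the error of the budget. For identical
particles with mass loading $\phi$ the energy flux has two plateaus,
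with no scale invariant suppression of large eddies. The Kolmogorov
level of small eddies changes by the factor
$[1+\phi(1-3\CL/2)]^{2/3}$, where $\CL$ is the Lagrangian Kolmogorov
constant seen by the particles. For a broad size distribution we
integrate the budget in closed form; if $\CL$ obeys Kolmogorov
similarity, the factor is $(1+\phi)^{2/3-\CL}$. The threshold of
enhancement is $\CL=2/3$ at every loading.
\end{abstract}

\maketitle

\textbf{Introduction}. Fuel sprays, volcanic plumes and the dusty
layers of protoplanetary disks are turbulent flows in which the
suspended matter may weigh as much as the gas. Such particles change
the turbulence that carries them, and they usually come in a wide
range of sizes. For a review see Ref.~\cite{22BC}.

In a dilute suspension the change at scale $1/k$ is governed by the
mass loading $\phi$ and by the product $\tau\gamma(k)$ of the particle
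response time and the eddy turnover frequency. Saffman~\cite{62Saf}
noticed that fine dust adds to the density of the gas, while coarse
dust acts as a friction. L'vov and Pomyalov~\cite{02LP} applied this
idea scale by scale, dividing the particles into a comoving and a
resting fraction. They assumed a uniform concentration, closed the
energy budget by dimensional reasoning, and solved it by iterations.
They predicted a $\tau$-independent power-law decay of the energy flux
for $\tau\gamma\ll1$, and an enhancement of small eddies by a factor
of up to $(1+\phi)^{2/3}$. L'vov, Ooms and Pomyalov~\cite{03LOP}
revised the coefficients of this model, so that its damping vanishes
with $\tau$, and included viscosity. More recent
theories~\cite{22OG,24BPW} subtract the particle dissipation from the
cascade, using estimates or models of the slip
velocity~\cite{09Bal,24BC,26MWG}. All these descriptions of the
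cascade rest on closures of unknown accuracy. Rigorous one-fluid
limits~\cite{HKM} take $\tau\to0$ at fixed viscosity, and so do not
reach particles with $\tau$ in the inertial interval.

In this Letter we derive the one-fluid budget from the equations of
motion, with a bound on its error. We use the coarse-graining method
of one-phase turbulence~\cite{94CET,00DR,24Eyi}. As in derivations of
the 4/5 law~\cite{19BCPW}, some bounds on the fluctuations must be
assumed, but no relation between correlation functions is postulated.
Preferential concentration, crossing of trajectories and
polydispersity are all allowed. We obtain the effective density, the
factor that replaces $(1+\phi)^{2/3}$, and the exact threshold between
suppression and enhancement.

\noindent
\textbf{1. One-fluid budget and its accuracy}. In units of the gas
density, the suspension obeys
\begin{gather}
\p_t\B u+(\B u\cdot\nabla)\B u+\nabla p=\nu\nabla^2\B u+\B F+\B g\,,
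\label{NS}\\
\p_t f_\tau+\B v\cdot\nabla f_\tau
+\nabla_{\B v}\cdot(f_\tau\B w/\tau)=0\,,\label{kin}\\
\B g=-\int\dd\Phi(\tau)\int f_\tau\frac{\B w}{\tau}\,\dd^3v\,,\qquad
\B w=\B u-\B v\,,\nonumber
\end{gather}
with $\nabla\cdot\B u=0$. Here $\Phi(\tau)$ is the mass loading of
particles with response time up to $\tau$, and $\phi=\Phi(\infty)$.
The concentrations $c_\tau=\int f_\tau\dd^3v$ have unit mean. A
particle moves as $\dot{\B X}=\B v$, $\dot{\B v}=\B w/\tau$. The flow
fills a periodic box of size $L$ and is stirred by a smooth solenoidal
force $\B F$ of scale $L$. A uniform part of $\nabla p$ keeps the mean
gas velocity at zero.

We consider statistically stationary states and assume, as usual, that
they are regular enough for integration by parts and for
differentiation of averages. The average over ensemble and volume is
$\av{\dots}$; that over the ensemble and the particles of species
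$\tau$ is $\av{\dots}_\tau$. Since $\av{\B v\cdot\dot{\B v}}_\tau=0$,
the input $\ve=\av{\B F\cdot\B u}$ is divided as
\begin{gather}
\ve=\ve_\nu+\int\vep(\tau)\,\dd\Phi\,,\qquad
\ve_\nu=\nu\av{|\nabla\B u|^2}\,,\label{total}\\
\vep(\tau)=\av{\B u\cdot\dot{\B v}}_\tau=\av{w^2}_\tau/\tau\ .
\label{ep}
\end{gather}

Let $G\ge0$ be a smooth radial kernel of unit integral, supported in
the unit ball, and $G_\ell(\B r)=\ell^{-3}G(\B r/\ell)$. We write
\[
\B U=G_\ell*\B u\,,\quad \B u'=\B u-\B U\,,\quad
\B a=(\p_t+\B U\cdot\nabla)\B U\,,
\]
and denote by $S$ the symmetric part of $\nabla\B U$. The energy flux
in the gas through the scale $\ell=1/k$ is~\cite{00DR}
\begin{align}
\Pi(\ell)&=-\av{\B u\cdot(\B u\cdot\nabla)\B U}\label{flux}\\
&=\frac14\int\nabla G_\ell(\B r)\cdot
\av{\delta_{\B r}\B u\,|\delta_{\B r}\B u|^2}\,\dd^3r\,,\nonumber
\end{align}
where $\delta_{\B r}\B u=\B u(\B x+\B r)-\B u(\B x)$. A plateau of
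$\Pi$ is thus the smoothed form of Kolmogorov's law for the third
order structure function.

As reference scales we take
\[
\ve_0=\frac{\ve}{1+\phi}\,,\quad u_\ell=(\ve_0\ell)^{1/3},\quad
\gamma_\ell=\frac{u_\ell}{\ell}\,,\quad
\ell_\tau=\sqrt{\ve_0\tau^3}\,,
\]
so that $u_\ell^2\gamma_\ell=\ve_0$, and $\tau\gamma_\ell=1$ at
$\ell=\ell_\tau$. A field $B$ is measured by
\[
\|B\|_n=\sup_{\tau,\B r}\av{|B(\B X+\B r)|^n}_\tau^{1/n}\ .
\]
This norm is translation invariant. Averaging over $\B r$ shows that
it also dominates $\av{|B|^n}^{1/n}$. We assume that, for some $K$ and
$\beta>0$ and for all $\B r$, $\ell$ and $\tau$,
\begin{subequations}\label{H}
\begin{gather}
\|\delta_{\B r}\B u\|_6\le K u_r\,,\label{H1}\\
\|\B a\|_3+\ell\,\|\nabla\B a\|_3\le Ku_\ell\gamma_\ell\,,\label{H2}\\
\av{(G_\ell*c_\tau-1)^2}^{1/2}\le K(\tau\gamma_\ell)^\beta
\quad\text{if }\ell\ge\ell_\tau\ .\label{H3}
\end{gather}
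\end{subequations}
The first two bounds say that velocities and accelerations of eddies
do not exceed their Kolmogorov values. The third says that clustering
fades at scales far above $\ell_\tau$; the theory of inertial range
clustering suggests $\beta=1$~\cite{15BIC,18AYMY}. The concentration
below $\ell_\tau$ is unrestricted. Nothing is assumed about the
particle velocities. Below, $C$ denotes constants that depend only on
$K$, $\beta$ and $G$.

Our main result is the following. \textit{Under the
bounds~\eqref{H}, for every $\ell$, $\nu$ and $\Phi$,}
\begin{gather}
\reff(\ell)\,\Pi(\ell)=\ve-\int_{\tau\gamma_\ell>1}\vep\,\dd\Phi
-\Lambda(\ell)+Z(\ell)\,,\label{budget}\\
\reff(\ell)=1+\Phi(1/\gamma_\ell)\,,\label{rho}\\
|Z(\ell)|\le C\ve_0\int\min\big\{(\tau\gamma_\ell)^\alpha,
(\tau\gamma_\ell)^{-1/2}\big\}\,\dd\Phi\,,\label{err}
\end{gather}
\textit{where $\alpha=\beta/(1+2\beta)$.} The term
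\[
\Lambda=\av{(\B F-G_\ell*\B F)\cdot\B u}
+\frac\nu2\int\nabla^2G_\ell\,\av{|\delta_{\B r}\B u|^2}\,\dd^3r
\]
is present in one-phase turbulence too. Its two parts are at most of
order $(\ell/L)^2F_{\text{rms}}u_{\text{rms}}$ and
$\ve_0(\eta/\ell)^{4/3}$, with $\eta=(\nu^3/\ve_0)^{1/4}$. It is
therefore negligible in the inertial interval.

Equation~\eqref{budget} says that particles faster than an eddy add
their whole mass to it, while slower ones remove their whole
dissipation from the flux that reaches it. The error $Z$ is controlled
by the mass of particles with $\tau\gamma_\ell\sim1$.

\noindent
\textbf{2. Energy exchange between eddies and particles}. We prove
Eqs.~\eqref{budget}--\eqref{err} in four steps.

$\B a$. \textit{Exact relations}. Multiply Eq.~\eqref{NS} by $\B U$
and average. Since $G$ is even,
$\av{\B U\cdot\p_t\B u}=\av{\B u\cdot\p_t\B U}
=\p_t\av{\B u\cdot\B U}/2=0$. Hence
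\begin{equation}\label{exact}
\Pi+\int\Pi_\tau\,\dd\Phi=\ve-\Lambda\,,\qquad
\Pi_\tau=\av{\B U\cdot\dot{\B v}}_\tau\ .
\end{equation}
The power $\Pi_\tau$, which large eddies give to a unit mass of
particles, can be written in two ways. By Eq.~\eqref{ep},
\begin{equation}\label{slow}
\Pi_\tau-\vep(\tau)=-\av{\B u'\cdot\B w}_\tau/\tau\ .
\end{equation}
For the second way, introduce for any velocity $\B V$
\begin{align*}
h(\B V)&=-(\B V-\B U)\cdot(\p_t+\B V\cdot\nabla)\B U\\
&=-(\B V-\B U)\cdot\B a-(\B V-\B U)\cdot S(\B V-\B U)\ .
\end{align*}
Along a particle path the time derivative of $\B U\cdot\B v-U^2/2$ is
$\B U\cdot\dot{\B v}-h(\B v)$. Its mean vanishes, so
$\Pi_\tau=\av{h(\B v)}_\tau$. The same function gives the flux in the
gas. Indeed, $\B u\cdot\p_t\B U$ and $(\p_t+\B u\cdot\nabla)U^2$ have
zero mean, and so $\Pi=\av q$, where
\[
q=h(\B u)=-\B u'\cdot\B a-\B u'\cdot S\B u'\ .
\]
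Substituting $\B v-\B U=\B u'-\B w$ we find
\begin{align}
\Pi_\tau-\Pi={}&\av{\B w\cdot\B a+2\B w\cdot S\B u'
-\B w\cdot S\B w}_\tau\nonumber\\
&+\av q_\tau-\av q\ .\label{fast}
\end{align}
The first line is due to slip, the second to preferential
concentration. Relations \eqref{exact}--\eqref{fast} do not use the
bounds~\eqref{H}.

$\B b$. \textit{Slip velocity}. The fields $\B u'$, $\nabla\B U$ and
$\nabla\nabla\B U$ are integrals of $\delta_{\B r}\B u$ against
$G_\ell$ and its derivatives. Thus Eq.~\eqref{H1} gives
\begin{equation}\label{grad}
\|\B u'\|_6\le Ku_\ell\,,\quad
\|\nabla\B U\|_6+\ell\,\|\nabla\nabla\B U\|_6\le C\gamma_\ell\ .
\end{equation}
We now show that the dimensional estimate of the slip~\cite{09Bal}
holds as an upper bound:
\begin{equation}\label{slip}
\av{|\B w|^3}_\tau^{1/3}\le Cw_*\,,\qquad w_*=\sqrt{\ve_0\tau}\ .
\end{equation}
Along a path, $\B y=\B v-\B U$ satisfies
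\[
\dot{\B y}=(\B u'-\B y)/\tau-\B a-(\B y\cdot\nabla)\B U\ .
\]
The last term may overcome the drag. Call a path \textit{quiet} if
$\int_{-t}^0|\nabla\B U|\,\dd t'\le t/2\tau$ for all $t>0$. The
maximal ergodic inequality~\cite{39Wie} states that, for a stationary
process $Y\ge0$, the probability of
$\sup_t t^{-1}\int_{-t}^0Y\dd t'>b$ is at most $\av Y/b$. Take
$Y=|\nabla\B U|^6$ and use H\"older's inequality in time. A path then
fails to be quiet with probability at most $C(\tau\gamma_\ell)^6$.

On a quiet path Gronwall's inequality gives
\[
|\B y(0)|\le\int_0^\infty e^{-t/2\tau}
\Big[\frac{|\B u'(-t)|}{\tau}+|\B a(-t)|\Big]\dd t\,,
\]
because the initial term $e^{-t/2\tau}|\B y(-t)|$ tends to zero in
probability. The first part of this integral has sixth moment at most
$(2Ku_\ell)^6$. The second has third moment at most
$(2K\tau\gamma_\ell u_\ell)^3$. As $|\B w|\le|\B u'|+|\B y|$,
Chebyshev's inequality bounds the probability of $|\B w|>Nw_*$ by
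\[
C\Big[(\tau\gamma_\ell)^6+\Big(\frac{u_\ell}{Nw_*}\Big)^6
+\Big(\frac{\tau\gamma_\ell u_\ell}{Nw_*}\Big)^3\Big]\ .
\]
The scale $\ell$ is at our disposal here. For $\ell=N\ell_\tau$ we
have $u_\ell=N^{1/3}w_*$ and $\tau\gamma_\ell=N^{-2/3}$, and each of
the three terms equals $N^{-4}$. Integration with the weight
$3N^2\dd N$ over $N\ge1$ proves Eq.~\eqref{slip}.

$\B c$. \textit{Slow particles}. Put $x=\tau\gamma_\ell$, so that
$w_*=u_\ell\sqrt x$. Equations~\eqref{slow}, \eqref{grad} and
\eqref{slip} yield
\begin{equation}\label{slow2}
|\Pi_\tau-\vep(\tau)|\le Cu_\ell w_*/\tau=C\ve_0\,x^{-1/2}\ .
\end{equation}

$\B d$. \textit{Fast particles}, $x\le1$. By H\"older's inequality and
Eqs.~\eqref{H2}, \eqref{grad} and \eqref{slip}, the first line of
Eq.~\eqref{fast} is at most
$C(w_*u_\ell+w_*^2)\gamma_\ell\le C\ve_0\sqrt x$ in absolute value.
We split the second line at a scale $\lambda$ between $\ell_\tau$ and
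$\ell$:
\[
\av q_\tau-\av q=\av{q-G_\lambda*q}_\tau
+\av{q\,(G_\lambda*c_\tau-1)}\ .
\]
H\"older's inequality gives $\|q\|_2\le C\ve_0$. For $r\le\lambda$ we
also have $\|\delta_{\B r}\B u'\|_6\le2Ku_\lambda$,
$\|\delta_{\B r}\B a\|_3\le Ku_\ell\gamma_\ell\lambda/\ell$ and
$\|\delta_{\B r}S\|_6\le C\gamma_\ell\lambda/\ell$. Therefore
$\|\delta_{\B r}q\|_2\le C\ve_0(\lambda/\ell)^{1/3}$, and with
Eq.~\eqref{H3}
\[
|\av q_\tau-\av q|\le
C\ve_0\big[(\lambda/\ell)^{1/3}+(\tau\gamma_\lambda)^\beta\big]\ .
\]
Choose $\lambda=\ell x^{3\alpha}$. Then
$\tau\gamma_\lambda=x^{1-2\alpha}\le1$, and both terms in the bracket
equal $x^\alpha$. Since $\alpha<1/2$,
\begin{equation}\label{fast2}
|\Pi_\tau-\Pi|\le C\ve_0\,x^\alpha\qquad(x\le1)\ .
\end{equation}

Inserting Eq.~\eqref{fast2} for $x\le1$ and Eq.~\eqref{slow2} for
$x>1$ into Eq.~\eqref{exact} completes the proof.

\noindent
\textbf{3. Budget without scaling assumptions}. Intermittency is
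expected to make $K$ grow slowly with the Reynolds number. We
therefore give a second derivation, which assumes no scaling at all.
It applies inside a gap in the distribution of $\tau$, and gives no
rate of convergence for the fast particles.

Take a sequence of stationary states with fixed $L$ and $\ve$, and
with bounded $\nu$ and $\av{F^2}$. The particles form a slow group
with loading $\phi_+$ and $\tau\ge\tau_+$, and a fast group with
loading $\phi_-$ and $\tau\le\tau_-$. Either may be empty. Along the
sequence $\phi_\pm$ and $\tau_+$ are fixed and $\tau_-\to0$. In place
of Eqs.~\eqref{H} assume that: (i) the total kinetic energy per unit
volume, $\mathcal E(t)$, has a bounded second moment; (ii)
$\|\delta_{\B r}\B u\|_2\le s(r)$, where $s$ is a fixed increasing
function and $s(r)\to0$ as $r\to0$; (iii) each Fourier coefficient
$c_{\B k}$, $\B k\ne0$, of the normalized concentration $c$ of the
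fast group tends to zero in probability. \textit{Then, for every fixed
$\ell$ and with $\rho=1+\phi_-$,}
\begin{equation}\label{gap}
\limsup\Big|\rho\,\Pi+\int_+\!\vep\dd\Phi-\ve+\Lambda\Big|
\le s(\ell)\sqrt{\frac{\phi_+\ve}{\tau_+}}\,,
\end{equation}
where $\int_+$ runs over the slow group. The right side vanishes as
$\ell\to0$, and we recover Eq.~\eqref{budget}.

To prove this, let $f$ be the mass distribution of the fast group, so
that $\int f\dd^3v=\phi_-c$. The momentum and the stress of the gas
together with this group are
\[
\B m=\B u+\int\B vf\,\dd^3v\,,\qquad
\Sigma=\B u\B u+\int\B v\B vf\,\dd^3v\ .
\]
Put $\tilde{\B u}=G_\lambda*\B u$. For the tensor powers $n=1,2$,
\begin{multline*}
\int\B v^nf\,\dd^3v-\phi_-\B u^n
=\int(\B v^n-\tilde{\B u}^n)f\,\dd^3v\\
+\phi_-(\tilde{\B u}^n-\B u^n)+\phi_-(c-1)\,\tilde{\B u}^n\ .
\end{multline*}
Equations~\eqref{total}, \eqref{ep} and (ii) give
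\[
\Big\langle\int|\B v-\tilde{\B u}|^2f\,\dd^3v\Big\rangle
\le2\tau_-\ve+2\phi_-s^2(\lambda)\ .
\]
By the Schwarz inequality and (i), the first two terms of the
decomposition then have mean modulus $O[\sqrt{\tau_-}+s(\lambda)]$.
The Fourier coefficients of $\tilde{\B u}^n$ are bounded by
$\mathcal E^{n/2}$ times a summable sequence, and $|c_{\B k}|\le1$.
Hence, by (i) and (iii), every Fourier coefficient of the third term
tends to zero in the mean at fixed $\lambda$.

Letting $\lambda\to0$ afterwards, we see that every Fourier
coefficient of $\B m-\rho\B u$ and of $\Sigma-\rho\,\B u\B u$ tends to
zero in the mean. By (i), the coefficients of $\B m$ and $\B u$ have
bounded fourth moments, and those of $\Sigma$ and $\B u\B u$ have
bounded second moments. By interpolation the two convergences hold
also in the moments of order $2$ and $4/3$, respectively.

The drag of the fast group cancels in the equation for $\B m$:
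\[
\p_t\B m+\nabla\cdot\Sigma+\nabla p=\nu\nabla^2\B u+\B F+\B g_+\ .
\]
Multiply it by $\B\chi=G_\ell*P\B m/\rho$, where $P$ projects on
solenoidal fields of zero mean. Stationarity of $\av{\B m\cdot\B\chi}$
gives
\[
-\av{\Sigma:\nabla\B\chi}=\av{(\B F+\B g_+)\cdot\B\chi}
+\nu\av{\B u\cdot\nabla^2\B\chi}\ .
\]
By Eq.~\eqref{total}, each Fourier coefficient of the drag $\B g_+$ of
the slow group has mean square at most $\phi_+\ve/\tau_+$. Written as
Fourier series, all the averages here converge uniformly along the
sequence, because the transform of $G_\ell$ decays faster than any
power. Using H\"older's inequality term by term, we may replace
$\Sigma$ by $\rho\,\B u\B u$ and $\B\chi$ by $\B U$ with a vanishing
error. Thus $\rho\Pi+\int_+\Pi_\tau\dd\Phi-\ve+\Lambda\to0$. Finally,
Eq.~\eqref{slow} gives $|\Pi_\tau-\vep|\le s(\ell)\sqrt{\vep/\tau_+}$.
Integrating over the slow group, with the Schwarz inequality and
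Eq.~\eqref{total}, we obtain Eq.~\eqref{gap}.

\noindent
\textbf{4. Suppression and enhancement of the cascade}. Let all
$\ell_\tau$ lie in the inertial interval. We describe the modification
by
\begin{equation}\label{R}
R(k)=[\Pi(1/k)/\ve_0]^{2/3}\,,
\end{equation}
and write $R_\infty$ for its value at $\eta\ll1/k\ll\ell_\tau$. This
is the ratio $R$ of Ref.~\cite{02LP}, whose flux corresponds to our
$\reff\Pi$. Our statements concern the flux. To read $R$ as a ratio of
spectra one needs, as in Ref.~\cite{02LP}, the relation
$E(k)\propto\Pi^{2/3}k^{-5/3}$.

We measure the particle dissipation by the number
\begin{equation}\label{CL}
\CL=2\vep(\tau)/3\Pi_{\text{in}}\,,
\end{equation}
where $\Pi_{\text{in}}$ is the flux arriving at $\ell_\tau$ from
larger scales. Its meaning follows from Tchen's
solution~\cite{47Tch} of the particle equation,
$\B v(0)=\int_0^\infty e^{-t/\tau}\B u(-t)\,\dd t/\tau$.
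Equation~\eqref{ep} becomes
\[
\vep=\frac1{2\tau^2}\int_0^\infty e^{-t/\tau}D(t)\,\dd t\,,
\]
where $D(t)=\av{|\B u(t)-\B u(0)|^2}_\tau$ is taken along the path. So
$\CL$ is the mean of $D(t)/3\Pi_{\text{in}}t$ with the weight
$te^{-t/\tau}/\tau^2$. It is the Lagrangian Kolmogorov constant of the
gas velocity seen by the particles. Consider three kinds of
suspensions.

$\B a$. \textit{Identical particles}. Equation~\eqref{budget} gives
two plateaus:
\begin{equation}\label{two}
\Pi=\begin{cases}
\ve/(1+\phi)\,,&\ell_\tau\ll\ell\ll L\,,\\
\ve-\phi\,\vep=\ve_\nu\,,&\eta\ll\ell\ll\ell_\tau\ .
\end{cases}
\end{equation}
Apart from $\Lambda$, the errors are at most
$C\ve_0(\tau\gamma_\ell)^\alpha$ and
$C\phi\,\ve_0(\tau\gamma_\ell)^{-1/2}$. Both plateaus also follow from
Eq.~\eqref{gap}, with $\phi_+=0$ and $\phi_-=0$ respectively. The
first one excludes the $\tau$-independent power-law decay of
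Ref.~\cite{02LP}, and supports the weaker damping of
Ref.~\cite{03LOP}. With $\Pi_{\text{in}}=\ve_0$, their ratio gives
\begin{equation}\label{mono}
R_\infty=\big[1+\phi\,(1-\tfrac32\CL)\big]^{2/3}\ .
\end{equation}
At any loading, \textit{small eddies are enhanced if and only if
$\CL<2/3$}, that is, if and only if the particle acceleration
satisfies $\tau\av{\dot{\B v}^2}_\tau<\ve/(1+\phi)$.

The value $(1+\phi)^{2/3}$ would require $\CL=0$. Under the
bounds~\eqref{H} it cannot even be approached. Fix $x_0\le1$ so that
$Cx_0^\alpha\le1/4$ in Eq.~\eqref{fast2}. Suppose that the scale with
$\tau\gamma_\ell=x_0$ is inertial, in the sense $|\Lambda|\le\ve/4$.
Equation~\eqref{exact} reads
$(1+\phi)\Pi_\tau=\ve-\Lambda+\Pi_\tau-\Pi$, so that
$\Pi_\tau\ge\ve_0/2$ at this scale. On the other hand,
Eq.~\eqref{slow} gives $\Pi_\tau\le\vep+K\sqrt{\ve_0\vep/x_0}$. One of
these two terms is at least $\ve_0/4$. Together with Eq.~\eqref{slip}
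this yields
\begin{equation}\label{bounds}
\min\Big\{\frac14,\frac{x_0}{16K^2}\Big\}\le\frac32\CL\le C\ .
\end{equation}
The drag thus consumes a fraction of the input of order
$\phi/(1+\phi)$, wherever $\ell_\tau$ lies in the inertial interval.
This agrees with the weak dependence of the attenuation on $\tau$
found in simulations~\cite{98BSS}. The flux in the gas, however,
changes only once, near $\ell_\tau$, and not in every octave above it.

Very slow particles do not produce the factor $(1+\phi)^{2/3}$ either.
By Eq.~\eqref{ep}, $\av{w^2}_\tau\le\|\B u\|_2^2$, and so
$|\Pi_\tau|\le\|\B u\|_2^2/\tau$. For $\tau\to\infty$ at bounded
velocity, Eq.~\eqref{exact} leaves the flux constant.

$\B b$. \textit{Several species}. Let $\tau_1\gg\tau_2\gg\dots$, with
loadings $\phi_n$, and put $\rho_n=1+\sum_{i>n}\phi_i$. By either of
Eqs.~\eqref{budget} and \eqref{gap}, the flux is a staircase. Its step
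$\Pi_n$ below $\ell_{\tau_n}$ obeys
$\rho_n\Pi_n=\ve-\sum_{i\le n}\phi_i\vep(\tau_i)$. For the $n$th
species $\Pi_{\text{in}}=\Pi_{n-1}$. Subtracting successive steps we
get $\rho_n\Pi_n=(\rho_{n-1}-\frac32\phi_nC_{\text L,n})\Pi_{n-1}$,
and hence
\begin{equation}\label{stair}
R_\infty=\prod_n\Big[1+\frac{\phi_n}{\rho_n}
\big(1-\tfrac32C_{\text L,n}\big)\Big]^{2/3}\ .
\end{equation}

$\B c$. \textit{Broad distribution}. Let the mass be spread over
$\tau_{\min}\le\tau\le\tau_{\max}$ with
$\dd\Phi/\dd\ln\tau\le\theta\ll1$. The total loading need not be
small. Suppose that $|\Lambda|\le\theta\ve_0$ and $\Pi>0$ on the
corresponding scales. Equation~\eqref{err} gives
$|Z|\le C\ve_0\theta(2+1/\alpha)$. The one-fluid budget is now
accurate \textit{at every scale} of this range, and it can be
integrated.

Label the scales by $\tau=1/\gamma_\ell$, take
$\Pi_{\text{in}}=\Pi(\ell_\tau)$, and put
\[
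J=\ve-\int_\tau^{\tau_{\max}}\!\!\vep\dd\Phi\,,\quad
\ln W=-\frac32\int_\tau^{\tau_{\max}}\!\!\CL\,\dd\ln\reff\ .
\]
The budget reads $\reff\Pi=J+\zeta$, with $|\zeta|\le C\theta\ve_0$.
Since $\dd\Phi=\dd\reff$, we have
$\dd J=\frac32\CL(J+\zeta)\,\dd\ln\reff$, or
$\dd(J/W)=-\zeta\,\dd(1/W)$. The function $W\le1$ is monotone, and
$J/W=\ve$ at $\tau_{\max}$. Therefore $|J-\ve W|\le\sup|\zeta|$ and
$|\reff\Pi-\ve W|\le2\sup|\zeta|$. This means that
\begin{equation}\label{broad}
\frac{\Pi(\ell)}{\ve_0}=\exp\Big[\int_{\reff(\ell)}^{1+\phi}
\big(1-\tfrac32\CL\big)\frac{\dd\rho}{\rho}\Big]+O(\theta)\,,
\end{equation}
uniformly in $\ell$, with $\CL$ evaluated at $1+\Phi(\tau)=\rho$.

So far $\CL$ has been allowed to depend on all parameters. For
identical particles it does feel the loading: $\ve_\nu\ge0$ forces
$\CL\le\frac23(1+1/\phi)$. For $\theta\to0$, on the contrary, the mass
of the particles with $\tau\gamma_\ell\sim1$ vanishes at every scale.
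It is then natural to apply Kolmogorov's similarity hypothesis, by
which $\CL$ tends to one universal number, that of test particles in
one-phase turbulence. \textit{With this additional hypothesis},
Eq.~\eqref{broad} becomes, as $\theta\to0$,
\begin{equation}\label{power}
R(k)=\Big[\frac{1+\phi}{\reff(1/k)}\Big]^{2/3-\CL}\!\!,\quad
R_\infty=(1+\phi)^{2/3-\CL}\ .
\end{equation}
The viscous share of the dissipation is
$J(\tau_{\min})/\ve=(1+\phi)^{-3\CL/2}$. The same $R_\infty$ follows
from Eq.~\eqref{stair} when $\max\phi_n\to0$ and the $C_{\text L,n}$
tend uniformly to $\CL$; that route does not need the
bounds~\eqref{H}. A single one-way coupled constant thus fixes the
two-way coupling at finite $\phi$. The mechanism is like that in the
Brinkman-Roscoe theory of viscosity~\cite{52BR}, where particles are
added in small portions to an effective fluid.

Equation~\eqref{power} also shows when the modification is scale
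invariant. If $1+\Phi\propto\tau^\kappa$ with $\kappa(1+\phi)\ll1$,
then $R\propto k^{-2\kappa(\CL-2/3)/3}$. Such a power law reflects the
size distribution of the particles.

We have not computed $\CL$, nor derived the assumed bounds from the
equations of motion. For fluid tracers, simulations put the Lagrangian
Kolmogorov constant near $7$~\cite{11SY}, ten times the threshold. If
the constant seen by heavy test particles is comparable, then small
inertial eddies are suppressed in lightly loaded and in broadly
polydisperse suspensions. The viscous range, where enhancement is
observed~\cite{98BSS}, is outside the scope of these formulas.
Equations~\eqref{mono}, \eqref{stair} and \eqref{broad} have no
adjustable constants. They can be tested by measuring, in one flow,
the third order structure function of the gas and the acceleration
variance of the particles.

\end{document}
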